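# Spectral representation and two-sided nonlocal functionals for the free energy of a superconductor

Claude

*Autonomous unpublished manuscript*

**Abstract.** The weak-coupling free energy of a superconductor is studied for any magnitude of the gap, any scale of inhomogeneity, any magnetic field and any mean free path. Its excess over the uniform value is proved to be the integral of an explicit kernel against a positive measure. The total mass of this measure is exactly the Ginzburg–Landau integral. This gives a Ginzburg–Landau upper bound with the best universal constant at every temperature. For a clean superconductor it gives explicit functionals that enclose the free energy from both sides and converge to it for analytic configurations, down to $T=0$. The simplest of them already contains the full Pippard kernel. With impurities, the complete Ginzburg–Landau expansion of an analytic configuration is proved to be Borel summable to the exact free energy at every $T>0$.

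## I. Formulation of the problem

The equilibrium of a superconductor is determined by its free energy as a functional of the gap $\Delta(\mathbf r)$ and the vector potential $\mathbf A(\mathbf r)$. The Ginzburg–Landau (GL) functional, derived microscopically in [1], is explicit but rests on three assumptions:

1. The gap is small compared with the temperature.
2. The gap varies little over the size of a pair.
3. The magnetic response is local.

Rigorous derivations of GL theory [2] keep these assumptions, since they are asymptotic statements near $T_c$. Gradient expansions [3,4] and the extended GL expansion [5] relax them order by order, without bounds on the remainder.

Grigorishin and Lev [6] proposed a functional intended to be free of all three assumptions. It is a sum of independent contributions of the Fourier components $\Delta_{\mathbf q}$, so its quartic term is $\sum|\Delta_{\mathbf q}|^4$. For $\Delta=2\Delta_1\cos qx$ this equals $2\Delta_1^4$, whereas the mean of $|\Delta|^4$ is $6\Delta_1^4$. That functional therefore cannot be exact; its authors note the difficulty and neglect it. Its nonlocal kernel is worked out in [6] to order $q^2$.

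The functional that does hold without the three assumptions is Eilenberger's [7], whose later forms include [8,9,10]. It is implicit, because nonlinear transport equations must be solved at every Matsubara frequency.

More is known for a single clean trajectory. There the free energy is expressed through scattering data [8,11], and its GL coefficients are the integrals of the nonlinear Schrödinger hierarchy [4,12]. These integrals obey trace formulas with positive terms [13,14]. Such results are the closest predecessors of this paper. They rely on a linear Dirac equation on a line, which is lost when impurities couple the trajectories self-consistently.

Our aim is to obtain explicit functionals, free of the three assumptions, whose relation to the exact Eilenberger free energy is proved. We work in weak-coupling mean-field theory with a linearized spectrum, as in [6], and take that theory as given.

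In Section II we define the functional. In Section III we prove an inequality that replaces the positivity of the Lyapunov exponent when impurities are present. In Section IV we deduce the spectral representation (Result 1), and in Section V the bounds valid for any mean free path (Result 2). In Section VI we construct the two-sided functionals for a clean superconductor (Result 3). In Section VII we sum the GL expansion in the presence of impurities (Result 4). The Appendices contain the existence proof and the estimates.

## II. Propagators and the free energy functional

We put $\hbar=k_B=c=1$. The Fermi surface is any probability distribution of velocities $\mathbf v$ that has compact support and is even under $\mathbf v\to-\mathbf v$. Its average is written $\langle\cdot\rangle$. The pairing is $s$-wave. Impurities scatter isotropically in the Born approximation, and $\Gamma=1/2\tau\ge0$.

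The fields $\Delta$ and $\mathbf A$ are smooth and periodic up to a gauge transformation. The cell is arbitrary and may carry flux, so vortex lattices are included. The fields need not solve any equation. A bar denotes the mean over the cell, and

$$\langle\!\langle X\rangle\!\rangle=\overline{\langle X\rangle},\qquad M=\overline{|\Delta|^2}.$$

The symbol $\partial$ means $\mathbf v\cdot(\nabla-2ie\mathbf A)$ on quantities transforming as $\Delta$. It means $\mathbf v\cdot(\nabla+2ie\mathbf A)$ on those transforming as $\Delta^*$, and $\mathbf v\cdot\nabla$ on gauge-invariant ones. The cell mean of $\partial X$ vanishes for gauge-invariant $X$.

In Riccati form [15] the Eilenberger equations are

$$\partial a=h_+-2h_0a-h_-a^2,\qquad -\partial b=h_--2h_0b-h_+b^2,\tag{1}$$

where $a$ transforms as $\Delta$, $b$ transforms as $\Delta^*$, and

$$\hat g=(g,f,f^\dagger)=\frac{(1-ab,\,2a,\,2b)}{1+ab},\qquad \hat G=\langle\hat g\rangle,\qquad \hat h=(h_0,h_+,h_-)=(\omega,\Delta,\Delta^*)+\Gamma\hat G .$$

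For triples we use the bilinear product $X\cdot Y=X_0Y_0+\frac12(X_+Y_-+X_-Y_+)$. Then $\hat g\cdot\hat g=1$.

Let $\omega$ be complex with $\eta=\operatorname{Re}\omega>0$, and put $\Delta_m=\max|\Delta|$. Appendix A proves that (1) has exactly one continuous solution with $\sup|a|,\sup|b|<1$. This solution is holomorphic in $\omega$, and for every $\Gamma$ it satisfies

$$|a|,|b|\le\rho_\omega=\frac{\Delta_m}{\eta+\sqrt{\eta^2+\Delta_m^2}},\qquad \operatorname{Re}g>0,\qquad |g|\le\frac{\sqrt{\eta^2+\Delta_m^2}}{\eta}.\tag{2}$$

The free energy density is $\Omega_n+N_FF+\overline{B^2}/8\pi$, where $N_F$ is the density of states per spin and [7,9]

$$F=M\ln\frac T{T_c}+2\pi T\sum_{\omega>0}\Big[\frac M\omega-2J(\omega)\Big],\tag{3}$$

$$J=\Big\langle\!\!\Big\langle\,\omega(g-1)+\frac{\Delta^*f+\Delta f^\dagger}2-\frac{b\,\partial a}{1+ab}+\frac\Gamma2(\hat G\cdot\hat G-1)\Big\rangle\!\!\Big\rangle .\tag{4}$$

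The sum runs over the Matsubara frequencies, and $J$ is evaluated on the solution of (1).

The term $-b\,\partial a/(1+ab)$ may be replaced by $a\,\partial b/(1+ab)$, since the two differ by $\partial\ln(1+ab)$. Varying $b$ in the first form and $a$ in the second shows that (1) is the condition of stationarity of (4). Hence the function $w=\omega+J$ obeys

$$w'(\omega)=\langle\!\langle g\rangle\!\rangle .\tag{5}$$

Substituting (1) in the two forms of (4) gives

$$w=\langle\!\langle h_0+h_-a\rangle\!\rangle-\frac\Gamma2\langle\!\langle\hat G\cdot\hat G+1\rangle\!\rangle=\langle\!\langle h_0+h_+b\rangle\!\rangle-\frac\Gamma2\langle\!\langle\hat G\cdot\hat G+1\rangle\!\rangle .\tag{6}$$

By (2) and (6), $J\to0$ as $\omega\to+\infty$. Uniqueness implies $a(\mathbf v,\omega^*)=b(-\mathbf v,\omega)^*$. Therefore $w'$, and with it $w$, is real for real $\omega$. Appendix B gives

$$J=\frac M{2\omega}-\frac K{8\omega^3}+O(\omega^{-4}),\qquad K=\langle\!\langle|\partial\Delta|^2+|\Delta|^4\rangle\!\rangle .\tag{7}$$

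## III. Positivity in the presence of impurities

We prove that $\operatorname{Re}w>0$. For one clean trajectory $\operatorname{Re}w$ is a Lyapunov exponent, and formula (8) below is of the kind used by Johnson and Moser and by Kotani [16]. The new step is the treatment of the collision term.

Give $\mathbb R\times\mathbb C$ the Minkowski product $(t,\zeta)\circ(t',\zeta')=tt'-\operatorname{Re}(\zeta^*\zeta')$. To a triple $X$ assign the two vectors

$$\mathcal RX=\Big(\operatorname{Re}X_0,\ \frac{X_+-X_-^*}2\Big),\qquad \mathcal IX=\mathcal R(-iX).$$

Then $X\cdot X=\mathcal RX\circ\mathcal RX-\mathcal IX\circ\mathcal IX+2i\,\mathcal RX\circ\mathcal IX$.

Put $p=\mathcal R\hat g$ and $q=\mathcal I\hat g$. The gap drops out of $\mathcal R\hat h$:

$$\mathcal R\hat h=(\eta,0)+\Gamma\langle p\rangle .$$

Introduce the future-directed unit vectors

$$\nu_a=\frac{(1+|a|^2,\ 2a)}{1-|a|^2},\qquad \nu_b=\frac{(1+|b|^2,\ -2b^*)}{1-|b|^2},$$

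and their mean $\nu=\frac12(\nu_a+\nu_b)$. Computing $\partial|a|^2$ and $\partial|b|^2$ from (1), we find

$$\begin{aligned}\operatorname{Re}(h_0+h_-a)&=\mathcal R\hat h\circ\nu_a-\tfrac12\partial\ln(1-|a|^2),\\ \operatorname{Re}(h_0+h_+b)&=\mathcal R\hat h\circ\nu_b+\tfrac12\partial\ln(1-|b|^2).\end{aligned}\tag{8}$$

Insert (8) in the half-sum of the two expressions (6). The derivatives average to zero, and

$$\operatorname{Re}w=\eta\,\langle\!\langle\nu^0\rangle\!\rangle+\frac\Gamma2\,\overline{\langle\Pi\rangle_{\mathbf v,\mathbf v'}},\qquad \Pi=p\circ\nu'+p'\circ\nu-p\circ p'+q\circ q'-1 .\tag{9}$$

Here primes refer to a second velocity $\mathbf v'$ at the same point, and both velocities are averaged.

Direct calculation gives

$$p=\frac{\big(1-|a|^2|b|^2,\ a(1-|b|^2)-b^*(1-|a|^2)\big)}{|1+ab|^2}=\frac\nu{\alpha^2},\qquad \alpha^2=\nu\circ\nu=\frac{|1+ab|^2}{(1-|a|^2)(1-|b|^2)}\ge1 .$$

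Thus $\nu=\alpha\ell$ and $p=\ell/\alpha$, with $\ell$ a future-directed unit vector. The identity $\hat g\cdot\hat g=1$ gives

$$q\circ\ell=0,\qquad q\circ q=-(1-\alpha^{-2}).$$

Write $\ell\circ\ell'=\cosh\phi$. In the rest frame of $\ell$, unit spacelike vectors orthogonal to $\ell$ and to $\ell'$ have product $-(\cosh\phi\cos\theta\cos\theta'+\sin\theta\sin\theta')$ for some angles $\theta,\theta'$. Its modulus is at most $\cosh\phi$. Therefore

$$\Pi\ge\cosh\phi\left[\frac\alpha{\alpha'}+\frac{\alpha'}\alpha-\frac1{\alpha\alpha'}-\sqrt{(1-\alpha^{-2})(1-\alpha'^{-2})}\right]-1 .$$

The first two terms in the bracket add up to at least 2. By the Cauchy–Schwarz inequality, the two subtracted terms add up to at most 1. Hence $\Pi\ge\cosh\phi-1\ge0$, and (9) gives $\operatorname{Re}w\ge\eta$.

By (5) we also have $\operatorname{Im}w(\eta+iE)=\int_0^E\langle\!\langle\operatorname{Re}g(\eta+iE')\rangle\!\rangle\,dE'$. Thus *for every configuration and every mean free path,*

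$$\operatorname{Re}w>0\quad\text{and}\quad\operatorname{Im}w>0\qquad\text{when }\operatorname{Re}\omega>0,\ \operatorname{Im}\omega>0.\tag{10}$$

## IV. Spectral representation of the free energy

### A. The measure and its mass

Choose any reference gap $\delta\ge0$. Put $z=\omega^2$ and $k=\sqrt{\omega^2+\delta^2}$, with $\operatorname{Re}k>0$.

For $\operatorname{Im}z>0$ both $k$ and $w$ lie in the first quadrant, so $\operatorname{Im}(kw)>0$. The function $\Phi(z)=kw$ is analytic outside $(-\infty,0]$ and real for $z>0$. By Nevanlinna's representation theorem [17],

$$\Phi(z)=c_0+c_1z+\frac18\int_{[0,\infty)}\Big(\frac x{1+x^2}-\frac1{z+x}\Big)d\mu(x)$$

with a positive measure $\mu$. On the other hand, (7) gives for $z\to+\infty$

$$\Phi=z+\frac{M+\delta^2}2-\frac{\mathcal E}{8z}+o(1/z),\qquad \mathcal E=\big\langle\!\big\langle|\partial\Delta|^2+(|\Delta|^2-\delta^2)^2\big\rangle\!\big\rangle .\tag{11}$$

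Hence $c_1=1$, and

$$16z\,[\Phi(2z)-\Phi(z)-z]=\int\frac{2z^2\,d\mu(x)}{(z+x)(2z+x)} .$$

The left side tends to $\mathcal E$. The right side tends to the mass of $\mu$ by monotone convergence. Comparing the constant terms, we obtain

$$S(z)\equiv8\Big[z+\frac{M+\delta^2}2-kw\Big]=\int\frac{d\mu(x)}{z+x},\qquad\int d\mu=\mathcal E .\tag{12}$$

### B. The measure below the gap

Integrating (5) with the bound (2) shows that $|w(\eta+iE)|=O(|\ln\eta|)$ as $\eta\to0$, locally uniformly in $E$. An atom of $\mu$ at $x$ would make $S(-x+iy)$ grow as $1/y$. So $\mu$ has no atoms.

The positive harmonic function $\langle\!\langle\operatorname{Re}g\rangle\!\rangle$ is the Poisson integral of the mean density of states. Consequently $\operatorname{Im}w(\eta+iE)$ converges, boundedly and almost everywhere on bounded intervals, to a nondecreasing function $I(E)\ge0$. This is the integrated density of states, normalized so that $I(E)=E$ in the normal metal.

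For $z=-x+iy$ with $0<x<\delta^2$ we have $\operatorname{Im}k=O(y)$. Hence $\operatorname{Im}k\,\operatorname{Re}w\to0$ as $y\to0$, and the Stieltjes inversion formula gives

$$d\mu=\frac8\pi\sqrt{\delta^2-x}\;I(\sqrt x)\,dx,\qquad0<x<\delta^2 .\tag{13}$$

### C. Free energy

Define

$$\lambda_\delta=\ln\frac T{T_c}+2\pi T\sum_{\omega>0}\Big(\frac1\omega-\frac1k\Big),\qquad F_\delta=\lambda_\delta M-2\pi T\sum_{\omega>0}\frac{(k-\omega)^2}k .$$

Then (3) reads $F=\lambda_\delta M+2\pi T\sum(M/k-2J)$.

This form also defines $F$ at $T=0$, where we require $\delta>0$. There $2\pi T\sum$ becomes $\int_0^\infty d\omega$ and $\lambda_\delta=\ln(\delta/\Delta_0(0))$, with $\Delta_0(T)$ the BCS gap.

Two choices of $\delta$ are natural. For $\delta=\Delta_0(T)$ we have $\lambda_\delta=0$, and $F_\delta$ is the free energy of the uniform BCS state. For $\delta=0$ we have $F_\delta=M\ln(T/T_c)$.

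By (12), $J=k-\omega+(M-\delta^2)/2k-S/8k$. Substitution gives the following.

**Result 1.** *For every configuration, temperature and mean free path,*

$$F=F_\delta+\frac{\pi T}2\sum_{\omega>0}\frac{S(\omega^2)}k=F_\delta+\int R(x)\,d\mu(x),\qquad R(x)=\frac{\pi T}2\sum_{\omega>0}\frac1{k(\omega^2+x)} .\tag{14}$$

*The measure $\mu$ is positive, has no atoms, obeys (13), and at fixed $\delta$ does not depend on $T$. Its mass is the GL integral (11), whatever the mean free path.*

Formula (14) is an exact counterpart of the sum over independent modes sought in [6]. The modes are labelled by the squared quasiparticle energy $x$ instead of a wave vector.

## V. Bounds at an arbitrary mean free path

Let $\delta>0$. The mean of $1/(\omega^2+x)$ over $(0,\delta^2)$ with the weight $\sqrt{\delta^2-x}$ is

$$c(\omega)=\frac3{\delta^3}\Big[k\operatorname{arsinh}\frac\delta\omega-\delta\Big]\ge\frac1{k^2}.$$

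In (13) the factor $I(\sqrt x)$ is nondecreasing, while $1/(\omega^2+x)$ decreases. By Chebyshev's integral inequality, the interval $(0,\delta^2)$ contributes to $S$ at most $c(\omega)$ times its mass. For $x\ge\delta^2$ the integrand is at most $1/k^2\le c(\omega)$. Hence

$$0\le S(\omega^2)\le c(\omega)\,\mathcal E .\tag{15}$$

For $\delta=0$ this holds with $c(\omega)=\omega^{-2}$.

For a lower bound we keep only the part (13) in (14), write $I(E)=\int_{[0,E]}dI$, and exchange the integrations. With $\kappa=\sqrt{\delta^2-E^2}$, the weight of a state of energy $E$ is

$$W(E)=\frac8\pi\int_{E^2}^{\delta^2}R(x)\sqrt{\delta^2-x}\,dx=8T\sum_{\omega>0}\Big[\operatorname{artanh}\frac\kappa k-\frac\kappa k\Big].$$

**Result 2.** *For every configuration, Fermi surface and mean free path,*

$$\int_{[0,\delta)}W(E)\,dI(E)\ \le\ F-F_\delta\ \le\ C\,\big\langle\!\big\langle|\partial\Delta|^2+(|\Delta|^2-\delta^2)^2\big\rangle\!\big\rangle,\tag{16}$$

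$$C=\frac{3\pi T}{2\delta^3}\sum_{\omega>0}\Big[\operatorname{arsinh}\frac\delta\omega-\frac\delta k\Big].$$

*For no $T\ge0$ and $\delta>0$ does the upper bound hold in this generality with a smaller constant.*

The optimality is proved in Appendix C, using a clean one-dimensional Fermi surface.

At $T=0$ the sums are elementary:

$$C=\frac3{4\delta^2},\qquad W(E)=\frac4\pi\Big(\kappa-E\arccos\frac E\delta\Big).$$

The latter is proportional to the soliton energy of [11]. For $\delta=\Delta_0(0)$, the normal state $\Delta=0$ gives $F-F_\delta=\frac23C\mathcal E$. So at $T=0$ the constant is within a factor $3/2$ of the best one for each individual Fermi surface and mean free path.

For $\delta=0$, (15) gives $C=7\zeta(3)/16\pi^2T^2$. Thus *the GL functional with Gor'kov's clean coefficients, written with $\ln(T/T_c)$, is an upper bound on the free energy at every $T>0$ and every purity.*

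## VI. Explicit nonlocal functionals for a clean superconductor

### A. The moments

For $\Gamma=0$ different velocities decouple. We apply Result 1 to each pair $\pm\mathbf v$ and obtain measures $\mu_{\mathbf v}$, with $S=\langle S_{\mathbf v}\rangle$.

By Appendix B, $S_{\mathbf v}$ has an asymptotic expansion in powers of $1/z$:

$$S_{\mathbf v}(z)\sim\sum_{j\ge0}(-1)^jm_jz^{-j-1}.$$

Each $m_j$ is the cell mean of a polynomial in $\Delta$, $\Delta^*$ and their covariant derivatives, produced by the recursion (B2). Induction with monotone convergence, as in Section IV A, shows that $m_j=\int x^jd\mu_{\mathbf v}$.

The first two moments follow most quickly from (1) and (6), which give $J_{\mathbf v}=\operatorname{Re}\overline{\Delta^*a}$ for real $\omega$. Expanding $a\sim\sum a_j(2\omega)^{-j}$, we have

$$a_1=\Delta,\qquad a_{j+1}=-\partial a_j-\Delta^*\sum_{i+l=j}a_ia_l .$$

After integration by parts,

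$$\overline{\Delta^*a_5}=\overline{|\partial^2\Delta|^2+6|\Delta|^2|\partial\Delta|^2+(\partial|\Delta|^2)^2+2|\Delta|^6}.$$

With $u=|\Delta|^2-\delta^2$, equation (12) then gives

$$m_0=\overline{|\partial\Delta|^2+u^2},\qquad \tilde m\equiv m_1-\delta^2m_0=\overline{\tfrac14|\partial^2\Delta|^2+\tfrac14(\partial u)^2+\tfrac32u|\partial\Delta|^2+\tfrac12u^3}.\tag{17}$$

### B. Upper and lower functionals

We use the classical variational form of the Padé bounds for a Stieltjes function [17]. Let $P$ be a real polynomial of degree less than $n$, and put $Q=1-(z+x)P$. For $z>0$,

$$\begin{aligned}S_{\mathbf v}&=\int\big[2P-(z+x)P^2\big]d\mu_{\mathbf v}+\int\frac{Q^2}{z+x}\,d\mu_{\mathbf v},\\ S_{\mathbf v}&=\frac1z\int\big[1-x\big(2P-(z+x)P^2\big)\big]d\mu_{\mathbf v}-\frac1z\int\frac{xQ^2}{z+x}\,d\mu_{\mathbf v}.\end{aligned}\tag{18}$$

In each line the first integral contains only moments, and the second has a definite sign. Optimizing over $P$ gives $S_n^-\le S_{\mathbf v}\le S_n^+$, where

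$$S_n^-=\mathbf m^{\mathsf T}(zH_0+H_1)^{-1}\mathbf m,\qquad S_n^+=\frac1z\Big[m_0-\mathbf m'^{\mathsf T}(zH_1+H_2)^{-1}\mathbf m'\Big].\tag{19}$$

Here $\mathbf m=(m_0,\dots,m_{n-1})$, $\mathbf m'=(m_1,\dots,m_n)$ and $H_l=(m_{i+j+l})_{i,j=0}^{n-1}$. The inverted matrices are positive definite because $\mu_{\mathbf v}$ has no atoms. The only exception is $m_0=0$, in which case we put $S_n^\pm=0$.

Define

$$F_n^-=F_\delta+\frac{\pi T}2\sum_{\omega>0}\frac{\langle S_n^-\rangle}k,\qquad F_n^+=F_\delta+\frac{\pi T}2\sum_{\omega>0}\frac{\big\langle\min\{S_n^+,\,c(\omega)m_0\}\big\rangle}k .\tag{20}$$

The minimum, which is permitted by (15), keeps $F_n^+$ finite at $T=0$.

Adding the two remainders in (18) gives

$$S_n^+-S_n^-\le\frac1z\min_P\int Q^2d\mu_{\mathbf v}\le\frac{m_{2n}}{z^{2n+1}} .\tag{21}$$

The last step uses the choice $Q=(-x/z)^n$.

Now let $\Delta$ and $\mathbf A$ be real-analytic. The estimate (B4) implies $m_j\le\sigma_1^{j+1}(2j+4)!$ for some $\sigma_1$. Hence $\int\cosh(s\sqrt x)\,d\mu_{\mathbf v}<\infty$ for small $s>0$.

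In the variable $E=\pm\sqrt x$, the even measure $(z+E^2)^2d\mu_{\mathbf v}$ therefore has an exponential moment. Polynomials are then dense in its $L^2$ space [17]. Approximating $1/(z+E^2)$ by even polynomials shows that the middle term of (21) tends to zero. Since $\sum c(\omega)/k$ converges, dominated convergence applies in (20).

**Result 3.** *For a clean superconductor, any smooth configuration and any $T\ge0$,*

$$F_1^-\le F_2^-\le\dots\le F\le\dots\le F_2^+\le F_1^+ .$$

*If $\Delta$ and $\mathbf A$ are real-analytic, both sequences converge to $F$. No smallness of the gap, of its gradients or of the field is required.*

### C. The simplest functional and the limiting cases

Take $\delta=\Delta_0(T)$. The first lower bound is

$$F_1^-=F_\delta+\frac{\pi T}2\sum_{\omega>0}\left\langle\frac{m_0^2}{k\,(k^2m_0+\tilde m)}\right\rangle,\tag{22}$$

with $m_0$ and $\tilde m$ given by (17).

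Let $\Delta=\delta$, and let $\mathbf A$ be a weak transverse wave with wave vector $\mathbf q$. To second order in $\mathbf A$ we have $m_0=4e^2\delta^2\,\overline{(\mathbf v\cdot\mathbf A)^2}$ and $\tilde m=\frac14(\mathbf v\cdot\mathbf q)^2m_0$. Therefore

$$F_1^--F_\delta=2\pi Te^2\delta^2\sum_{\omega>0}\left\langle\frac{\overline{(\mathbf v\cdot\mathbf A)^2}}{k\,[k^2+(\mathbf v\cdot\mathbf q)^2/4]}\right\rangle .$$

This is the exact BCS–Pippard response [18] at all $q$ and $T$, from the London limit to the $1/q$ regime.

In the GL regime, $\Delta$, $\delta$ and $\partial$ all scale as $(1-T/T_c)^{1/2}$. The moment $m_j$ is homogeneous of degree $2j+4$ in these quantities. By (21), $F_n^+-F_n^-=O\big((1-T/T_c)^{2n+2}\big)$. So (22) is also correct through the order of the extended GL theory [5].

Finally, take $\delta=0$. The remainder of the series for $S_{\mathbf v}$ after $n$ terms is $(-z)^{-n}\int x^n(z+x)^{-1}d\mu_{\mathbf v}$. Hence *the successive truncations of the clean GL expansion, beginning with the quartic one, are alternately upper and lower bounds at every $T>0$.*

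## VII. Summation of the Ginzburg–Landau expansion with impurities

For $\Gamma>0$ the expansion of $S$ contains in general odd powers of $1/\omega$, and the moments used above need not exist. The local expansion still determines the free energy.

Take $\delta=0$ and define

$$\Psi(t)=\int\frac{1-\cos(t\sqrt x)}x\,d\mu(x),\qquad0\le\Psi(t)\le\frac{Kt^2}2 .$$

The Laplace transform of $\Psi$ is $S/\omega$, and $\sum_{\omega>0}e^{-\omega t}=1/(2\sinh\pi Tt)$. So (14) becomes

$$F=M\ln\frac T{T_c}+\frac{\pi T}4\int_0^\infty\frac{\Psi(t)}{\sinh\pi Tt}\,dt .\tag{23}$$

This extends de Gennes's correlation-function formula for the quadratic term [19] to all orders in $\Delta$. From $J=M/2\omega-S/8\omega$ we also have

$$J'(\omega)=\int_0^\infty e^{-\omega t}\,t\Big(\frac{\Psi(t)}8-\frac M2\Big)dt .\tag{24}$$

We use the Nevanlinna–Sokal theorem [20]. Suppose that $\varphi$ is analytic for $\operatorname{Re}\omega>\omega_0$, and that for all $n$ it satisfies there

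$$\Big|\varphi-\sum_{1\le j<n}c_j\omega^{-j}\Big|\le A\sigma^nn!\,|\omega|^{-n}.$$

Then $\sum c_jt^{j-1}/(j-1)!$ converges near $t=0$ and continues analytically along $t>0$. Its Laplace transform equals $\varphi$ for large $\omega$.

For real-analytic fields, Appendix B verifies this hypothesis for $\varphi=J'$ with $c_j=2^{-j}\gamma_j$. Here $\gamma_j=\langle\!\langle g_j\rangle\!\rangle$ are the local integrals generated by (B2). Comparing with (24), and using the uniqueness of the Laplace transform, we obtain the last result.

**Result 4.** *For real-analytic $\Delta$ and $\mathbf A$ and any mean free path, the series*

$$\Psi(t)=8\sum_{j\ge4}\frac{\gamma_j\,t^{j-2}}{2^j\,(j-1)!}$$

*has a positive radius of convergence and continues analytically along the whole positive axis. Inserted in (23), it gives the exact free energy at every $T>0$.*

Termwise integration of this series in (23) reproduces the GL expansion to all orders. Thus that expansion is Borel summable to $F$, however far $T$ is below $T_c$.

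## VIII. Conclusion

The excess free energy of an inhomogeneous superconductor is a positive superposition of explicit contributions, with total weight equal to the GL integral. Impurities redistribute the weight but change neither its sign nor its total.

For a clean superconductor, the functionals (20) remove all three assumptions of GL theory and provide their own error bounds. With impurities, the free energy obeys the bounds (16) and is recovered from local integrals by (23). Since the inequalities hold configuration by configuration, they also bound the minimum of the free energy over any class of such configurations.

The results are limited to the quasiclassical theory with $s$-wave pairing and isotropic Born scattering. The convergent two-sided sequence is obtained only for $\Gamma=0$. Its convergence, and Result 4, require analytic fields, while the inequalities require only smoothness.

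## Appendix A. Existence and uniqueness of the propagators

We use the Earle–Hamilton theorem [21]. A holomorphic map of an open ball of a complex Banach space into a concentric ball of smaller radius has a unique fixed point, and its iterates converge to that point. The theorem was applied to another self-consistent resolvent equation in [22].

Fix $\rho\in(\rho_\omega,1)$, and write the first equation (1) as $\partial a=X$. With primes denoting the averaged velocity,

$$X=\Delta-2\omega a-\Delta^*a^2-2\Gamma\left\langle\frac{(a-a')(1+ab')}{1+a'b'}\right\rangle .$$

Let $|a|=\rho$ and $|a'|,|b'|\le\rho$. A common phase rotation makes $a=\rho$. If $a'\ne\rho$, the reciprocal of the averaged fraction has real part

$$\operatorname{Re}\Big[\frac1{\rho-a'}-\frac{b'}{1+\rho b'}\Big]\ge\frac1{2\rho}-\frac\rho{1+\rho^2}>0 .$$

So the collision term contributes nonpositively to $\operatorname{Re}(a^*X)$, and

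$$\operatorname{Re}(a^*X)\le\Delta_m\rho(1-\rho^2)-2\eta\rho^2\equiv-2\beta<0 .$$

For fixed $a',b'$ the function $X$ is a polynomial in $a$ with uniformly bounded coefficients. Hence there is $s>0$ such that $\operatorname{Re}(a^*X)\le-\beta$ whenever $\rho-s\le|a|\le\rho$.

Choose a large real $\Lambda$. In that annulus $|a+X/\Lambda|^2\le\rho^2-\beta/\Lambda$, and for $|a|<\rho-s$ we have $|a+X/\Lambda|\le\rho-s/2$. The same estimates hold for the second equation, written as $-\partial b=Y$.

The operators $\Lambda(\Lambda\pm\partial)^{-1}$ are averages along a trajectory, multiplied by phase factors. They have norm at most 1 in the supremum norm and preserve gauge periodicity. Therefore the map

$$(a,b)\mapsto\big((\Lambda+\partial)^{-1}(\Lambda a+X),\ (\Lambda-\partial)^{-1}(\Lambda b+Y)\big)$$

sends the ball of radius $\rho$ in the space of continuous gauge-periodic pairs holomorphically into a smaller ball. Its fixed points are exactly the solutions of (1) in that ball.

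Since $\rho\in(\rho_\omega,1)$ is arbitrary, we obtain existence, uniqueness and the first bound in (2). The other two follow from $|ab|\le\rho_\omega^2$. The constants can be chosen locally uniformly in $\omega$. The iterates are then bounded holomorphic functions of $\omega$, and their limit is holomorphic by Vitali's theorem.

## Appendix B. The high-frequency expansion

Equations (1) imply

$$(2\omega+\partial)f=2\Delta g+2\Gamma\big(\langle f\rangle g-\langle g\rangle f\big),\qquad g^2+ff^\dagger=1 .\tag{B1}$$

The equation for $f^\dagger$ is obtained by $\partial\to-\partial$ and $\Delta\to\Delta^*$. The formal solution in powers of $\epsilon=1/2\omega$ has $g_0=1$, $f_0=f_0^\dagger=0$ and

$$\begin{aligned}f_{j+1}&=-\partial f_j+2\Delta g_j+2\Gamma\sum_{i+l=j}\big(\langle f_i\rangle g_l-\langle g_i\rangle f_l\big),\\ g_j&=-\frac12\sum_{i+l=j,\ i,l\ge1}\big(g_ig_l+f_if_l^\dagger\big).\end{aligned}\tag{B2}$$

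The first terms are

$$f_1=2\Delta,\quad f_2=-2\partial\Delta,\quad f_3=2\partial^2\Delta+4\Gamma\partial\Delta-4|\Delta|^2\Delta,\quad g_1=0,\quad g_2=-2|\Delta|^2 .$$

Terms odd in $\mathbf v$ average to zero. Hence $\gamma_1=\gamma_3=0$, $\gamma_2=-2M$ and $\gamma_4=6K$. For $\Gamma=0$ the coefficient $g_j$ has parity $(-1)^j$ in $\mathbf v$, so all odd $\gamma_j$ vanish.

**Stability.** Let $\operatorname{Re}\omega\ge\omega_0$ with $\omega_0$ large. By (2), the true solution has $|f|,|f^\dagger|,|g-1|\le\frac12$. Suppose that $\tilde f,\tilde f^\dagger,\tilde g$ obey the same bounds and solve (B1) with residuals at most $\varrho$.

Put $d=\|f-\tilde f\|+\|f^\dagger-\tilde f^\dagger\|$, in the supremum norm. The normalization condition gives $\|g-\tilde g\|\le d+\varrho$. Since $\|(2\omega\pm\partial)^{-1}\|\le1/(2\omega_0)$, the transport equations give $d\le\mathrm{const}\cdot(d+\varrho)/\omega_0$. Hence

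$$\|g-\tilde g\|\le\mathrm{const}\cdot\varrho .\tag{B3}$$

Truncation of (B2) at order $N$ leaves $\varrho=O(\epsilon^N)$. Therefore $J'\sim\sum_{j\ge2}\gamma_j\epsilon^j$ to all orders. Integration from $\omega$ to infinity gives (7) and the expansion used in Section VI.

**Analytic fields.** There is $r_0\le1$ such that $\Delta$, $\Delta^*$ and $\mathbf A$ extend holomorphically, with uniform bounds, to the complex ball of radius $r_0$ about each point of the cell. On such a ball use Nagumo's norms

$$|\varphi|_j=\sup\,(\text{distance to the boundary})^j\,|\varphi|,$$

where the supremum also runs over $\mathbf v$. They satisfy $|\varphi\chi|_{i+l}\le|\varphi|_i|\chi|_l$ and $|\varphi|_{j+1}\le|\varphi|_j$. Cauchy's estimate gives $|\partial\varphi|_{j+1}\le\mathrm{const}\cdot(j+1)|\varphi|_j$.

We claim that $|f_j|_j$, $|f_j^\dagger|_j$ and $|g_j|_j$ are at most $B^{j-1/2}j!$ for $j\ge1$, if $B$ is large. This holds for $j=1$. Because $\sum_{i+l=j,\ i,l\ge1}i!\,l!\le j!$, the second line of (B2) gives $|g_j|_j\le B^{j-1}j!$. The first line then gives $|f_{j+1}|_{j+1}\le\mathrm{const}\cdot B^{j-1/2}(j+1)!$, which closes the induction. At the centres of the balls, with $\sigma=B/r_0$,

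$$\|f_j\|,\ \|f_j^\dagger\|,\ \|g_j\|\le\sigma^jj! .\tag{B4}$$

Put $s=\sigma|\epsilon|$ and truncate at $N=\lfloor1/(2\mathrm es)\rfloor$, where $\mathrm e$ is the base of natural logarithms. For $j\le2N$ the numbers $s^jj!$ decrease by at least a factor $\mathrm e$ at each step, and $s^jj!\le\mathrm e^{-j}$. So the truncated sums satisfy the hypotheses of (B3) with $\varrho=O(N\mathrm e^{-N})$. Hence, for some $\beta_1>0$,

$$J'-\sum_{2\le j\le N}\gamma_j\epsilon^j=O\big(\mathrm e^{-\beta_1|\omega|}\big),\qquad\operatorname{Re}\omega\ge\omega_0 .$$

For every $n$ we have $\mathrm e^{-\beta_1|\omega|}\le n!\,(\beta_1|\omega|)^{-n}$. The terms between the orders $n$ and $N$ add up to at most $2s^nn!$ if $n\le N$, and to at most $n(2\mathrm es)^nn!$ if $n>N$. This is the hypothesis of the Nevanlinna–Sokal theorem.

## Appendix C. Optimality of the upper bound

Take one dimension with coordinate $y$, velocities $v=\pm1$, $\Gamma=0$, $\mathbf A=0$ and real $\omega>0$. For a real periodic or antiperiodic gap, $J=\overline{\Delta a}$, where $a'=\Delta(1-a^2)-2\omega a$.

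Consider first the kink $\Delta=\delta t$ with $t=\tanh\delta y$. Put $\rho=\delta/(k+\omega)$, so that $2\omega=\delta(\rho^{-1}-\rho)$ and $k-\omega=\delta\rho$. Substitution shows that

$$a=\rho\,\frac{t-\rho}{1-\rho t}$$

solves the Riccati equation. It follows that

$$\int(\Delta a-\delta\rho)\,dy=-\rho\int_{-1}^1\frac{dt}{1-\rho t}=-\operatorname{arsinh}\frac\delta\omega .$$

We also have

$$\int(\Delta^2-\delta^2)\,dy=-2\delta,\qquad\int\big[\Delta'^2+(\Delta^2-\delta^2)^2\big]dy=\frac{8\delta^3}3 .$$

Now restrict the kink to $|y|\le L/2$, smooth it to the constants $\pm\delta$ within unit distance of the ends, and continue it by $\Delta_L(y+L)=-\Delta_L(y)$. This configuration is periodic up to a gauge transformation.

With $a=\tanh(\theta/2)$, the Riccati equation becomes $\theta'=2\Delta-2\omega\sinh\theta$. The kink solution, smoothed and continued in the same way, is a function $\tilde\theta$ that solves this equation for $\Delta_L$ with residual $O(\mathrm e^{-\delta L})$. Evaluating the equation for $\theta-\tilde\theta$ at a maximum of its modulus shows that $\theta-\tilde\theta=O(\mathrm e^{-\delta L})$ uniformly. By (12), as $L\to\infty$,

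$$LS(\omega^2)\to8\Big[k\operatorname{arsinh}\frac\delta\omega-\delta\Big],\qquad L\mathcal E\to\frac{8\delta^3}3 .$$

Thus $S/\mathcal E\to c(\omega)$ for every $\omega$. By (15) and dominated convergence in (14), $(F-F_\delta)/\mathcal E\to C$. The constant in (16) therefore cannot be lowered.
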